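\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Jb}{\mathbf{J}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\pr}{\mathrm{pr}}
\renewcommand{\div}{\mathrm{div}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{examp}[theor]{Example}
\newtheorem{quest}[theor]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[theor]{Remark}
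\numberwithin{equation}{section}

\begin{document}

\title{The biextension of Chow groups beyond homologically trivial cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gorchinskiy identified three algebraic constructions of the biextension of
Chow groups on their maximal domain, and identified them with the Poincar\'e
biextension on homologically trivial cycles. We extend the last comparison to
the whole domain, with a dual pair of Picard categories in place of the
intermediate Jacobians. In dimension $d$, the domain can contain homologically
non-trivial cycles exactly in codimensions $2,\ldots,d-2$. The categories
cannot be replaced by Deligne cohomology groups: in each of these codimensions
we find a cycle whose Weil pairing with an Abel--Jacobi trivial cycle has any
prescribed order.
\end{abstract}

\section{Introduction}

How much of the linking of algebraic cycles is visible in Hodge theory? Let $X$
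be a smooth projective variety of dimension $d$ over an algebraically closed
field $k$, with structure map $\pi$, and let $p+q=d+1$, $p,q\ge1$. There is a
pairing
$$
CH^p(X,1)\times CH^q(X)\to k^*,\qquad (\xi,W)=\pi_*(\xi\cdot W).
$$
Denote its right kernel by $CH^q(X)'$, and define $CH^p(X)'$ symmetrically.
These are the largest subgroups on which the linking construction of S.\,Bloch
\cite{Blo89} makes sense. It yields a biextension $P$ of
$(CH^p(X)',CH^q(X)')$ by $k^*$, and hence a Weil pairing $\phi_n$ between the
$n$-torsion subgroups. By a lemma of Bloch,
$$
CH^q(X)_{\hom}\subset CH^q(X)'.
$$
Here homological equivalence is taken with coefficients $\Z_l$ for all
$l\ne{\rm char}(k)$, or with coefficients $\Z$ if $k=\C$.

S.\,Gorchinskiy \cite{Gor} proved that $K$-cohomology (up to a sign) and the
determinant of cohomology give the same biextension of $(CH^p(X)',CH^q(X)')$.
For $k=\C$, completing work of S.\,M\"uller-Stach \cite{MSt}, he proved that
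the restriction of $P$ to {\it homologically trivial} cycles is the pull-back
of the Poincar\'e biextension of $(J^{2p-1}(X),J^{2q-1}(X))$. In particular,
the Weil pairing of such cycles depends only on their Abel--Jacobi images
\cite[Proposition 4.3, Corollary 4.36]{Gor}. Y.\,Nakayama \cite{Nak} extended
this comparison to families, again for homologically trivial cycles.

The purpose of this paper is to settle the comparison on the whole domain of
$P$. We prove three things.

First, over $\C$ the hypothesis of homological triviality can be removed: $P$
is always the pull-back of a Poincar\'e pairing between two Picard categories
$\Jb^p$ and $\Jb^q$. Each is an intermediate Jacobian enlarged by a group of
components and a group of automorphisms, and the automorphisms of one are dual
to the components of the other (Theorem~\ref{theor-comparison}).

Secondly, we find exactly when the domain is larger than Bloch's. For
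$q\in\{1,d-1,d\}$ we have $CH^q(X)'=CH^q(X)_{\hom}$ in every characteristic.
For each $q$ with $2\le q\le d-2$, this equality fails for some complex variety.

Thirdly, the passage to categories is unavoidable. For all $p\ge3$, $q\ge2$,
and $n\ge2$, we construct a complex variety $X$ and $n$-torsion classes
$Z\in CH^p(X)_{\hom}$, $W\in CH^q(X)'$ such that
$$
AJ(Z)=0\quad\mbox{and}\quad\phi_n(Z,W)\mbox{ is a primitive $n$-th root of unity}
$$
(Theorem~\ref{theor-example}). Thus the algebraic biextension is strictly finer
than the Deligne cycle class. Altogether, $P$ is pulled back from Deligne
cohomology groups for all $X$ of dimension $d$ {\it if and only if} $d\le3$ or
$p\in\{1,d\}$ (Corollary~\ref{corol-range}).

The first result refines the regulator argument of \cite{Gor}; most of the work
goes into the third. Torsion cycles with zero Deligne class were found by
B.\,Totaro \cite{Tot}, C.\,Schoen \cite{Sch}, and C.\,Soul\'e and C.\,Voisin
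\cite{SV}. Our $Z$ is modelled on Schoen's products with torsion points of a
very general elliptic curve. The new point is the algebraic partner $W$, which
detects $Z$ and yet annihilates all of $CH^p(X,1)$. We also borrow several
known ideas: restricting a primitive class to a hyperplane section \cite{Gri},
bounding the coniveau with finite coefficients by degeneration and monodromy
\cite{BE}, taking residues along a degenerating elliptic curve (O.\,Gabber's
appendix to \cite{CT}; see \cite{AZ} for related results on higher Chow groups),
and splitting a class of degree three by a reduced norm equation \cite{MS}.

We do not settle \cite[Question 2.4]{Gor}, which concerns whether $(\xi,W)$ is
a root of unity for numerically trivial $W$; we check this only for varieties
defined over $\overline{\mathbb F}_l$. The classes $W$ in our examples are
torsion, and the following question, which the standard conjectures would
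answer affirmatively, is also left open.

\begin{quest}
Is the group $CH^q(X)'/CH^q(X)_{\hom}$ finite for every complex $X$?
\end{quest}

Section~\ref{section-prelim} collects the cohomological tools, including a
bound for the coniveau on a very general threefold section
(Lemma~\ref{lemma-section}). Section~\ref{section-aux} builds a fourfold in
three steps. The results above are stated and proved in
Section~\ref{section-main}.

\section{Preliminary results}\label{section-prelim}

\subsection{Facts on motivic cohomology with finite coefficients}

Let $n$ be invertible in $k$. We fix a primitive $n$-th root of unity $\zeta$,
equal to $e^{2\pi i/n}$ if $k=\C$, and omit Tate twists in \'etale and singular
cohomology. For a smooth variety $U$, put $H^i_M(U,A(p))=CH^p(U,2p-i;A)$. The
image of the Bockstein map
$$
\beta:H^i_M(U,\Z/n(p))\to H^{i+1}_M(U,\Z(p))
$$
is the $n$-torsion subgroup. The cycle map $\cl$ to $H^i(U,\Z/n)$ commutes with
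pull-backs, proper push-forwards, products, localization boundaries, and
Bockstein maps for finite coefficients. Let $N^1H^3(U,\Z/n)$ be the group of
classes that vanish at the generic point. By the Merkurjev--Suslin theorem
\cite{MS} and \cite{GL}, the map $\cl:H^i_M(U,\Z/n(p))\to H^i(U,\Z/n)$ is
bijective for $i\le p\le2$, and
\begin{equation}\label{eq-MS}
\cl:H^3_M(U,\Z/n(2))\stackrel{\sim}\longrightarrow N^1H^3(U,\Z/n).
\end{equation}

\begin{lemma}\label{lemma-formulas}
Let $X,p,q$ be as in the introduction. Take $\xi\in CH^p(X,1)$, $W\in CH^q(X)$,
$y\in H_M^{2p-2}(X,\Z/n(p))$, $z\in H_M^{2p-1}(X,\Z/n(p))$, and
$w\in H_M^{2q-1}(X,\Z/n(q))$. Then:
\begin{itemize}
\item[(i)] $(\beta y,W)=\zeta^{\pm\int\cl(y)\cup\cl(W)}$;
\item[(ii)] $(\xi,\beta w)=\zeta^{\pm\int\cl(\xi)\cup\cl(w)}$;
\item[(iii)] if $\beta z\in CH^p(X)'$ and $\beta w\in CH^q(X)'$, then
$\phi_n(\beta z,\beta w)=\zeta^{\pm\int\cl(z)\cup\cl(w)}$.
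\end{itemize}
\end{lemma}
\begin{proof}
Up to sign, $\beta$ commutes with $\pi_*$ and with multiplication by integral
classes. On $H^0_M(k,\Z/n(1))=\mu_n$ it is the inclusion into $k^*$. This gives
(i) and (ii).

By \cite[Proposition 4.2]{Gor}, $P$ is the biextension attached to the pairing
of higher Chow complexes. As their terms are free, this pairing is represented
by a morphism of complexes
$m:Z^p(X,\bullet)\otimes Z^q(X,\bullet)\to Z^1(k,\bullet)$. Represent $z,w$ by
chains $a,b$ with $da=nZ$, $db=nW$. By \cite[Lemma 3.7 and Section 3.2]{Gor},
$\phi_n(Z,W)$ is, up to sign, the class of
$$
m(Z\otimes b)-m(a\otimes W)=\tfrac1n\,d\,m(a\otimes b).
$$
This class is $\beta\pi_*(z\cdot w)$, which proves (iii).
\end{proof}

\subsection{Facts on Deligne cohomology}\label{subsection-Deligne}

Let $k=\C$. Deligne--Beilinson cohomology $H_D^*(-,\Z(p))$ is the cohomology of
a complex of Zariski sheaves on $X$ \cite[\S5]{EV}. Represent the product
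$\Z(p)\otimes^L\Z(q)\to\Z(d+1)$ by a morphism of complexes, using flat
resolutions of the factors and an injective resolution of the target. Then take
Godement resolutions and global sections. We obtain a pairing of complexes
$$
C(p)^\bullet\otimes C(q)^\bullet\to C(d+1)^\bullet
$$
whose terms are sections of flabby sheaves. So cochains have supports, and the
product of cochains with disjoint supports is zero. We have
$H_D^{2d+2}(X,\Z(d+1))=0$ and $H_D^{2d+1}(X,\Z(d+1))=\C^*$. We use the regulator
maps from higher Chow groups \cite{Blo86} only on the level of cohomology with
supports, where they commute with products, push-forwards, and boundary maps.

The map $H^{2p-2}(X,\C^*)\to H_D^{2p-1}(X,\Z(p))$ is surjective, since
$F^pH^{2p-1}(X,\C)$ contains no non-zero real class. If $e$ is the image of $y$
and $b\in H_D^{2q}(X,\Z(q))$ has singular class $\bar b\in H^{2q}(X,\Z)$, then
\begin{equation}\label{eq-flat}
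e\cdot b=\textstyle\int y\cup\bar b\in\C^*.
\end{equation}

For each subvariety of codimension $p$, choose a cocycle supported on it that
represents its fundamental class with supports. This defines a homomorphism
$\kappa:Z^p(X)\to C(p)^{2p}$. Recall that a $K_1$-chain is a finite collection
of non-zero rational functions on subvarieties of codimension $p-1$.

\begin{lemma}\label{lemma-chains}
A $K_1$-chain $f$ defines a cochain $\kappa(f)\in C(p)^{2p-1}$ with
$d\kappa(f)=\kappa(\div f)$, which is well defined and additive in $f$ modulo
coboundaries. On $U=X\setminus|\div f|$ it represents the regulator of the class
of $f$ in $CH^p(U,1)$.
\end{lemma}
\begin{proof}
Let $Y$ be the support of $f$. Let $T\subset Y$ be a closed subset of
codimension at least $p$ in $X$ that contains the singular points of $Y$ and all
zeros and poles. By purity, $f$ is an element of
$$
\OO(Y\setminus T)^*=H^{2p-1}_{D,Y\setminus T}(X\setminus T,\Z(p)).
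$$
Extend a representing cocycle to a cochain $e$ supported on $Y$. Then $de$ is
supported on $T$ and represents $\div f$. After adding to $e$ a cochain
supported on $T$, we get $de=\kappa(\div f)$; put $\kappa(f)=e$. Since
$H^{2p-1}_{D,T}(-,\Z(p))=0$ on $X$ and on $U$, a class of degree $2p-1$ with
support in $Y$ is determined by its restriction to the complement of $T$. This
gives all the remaining assertions.
\end{proof}

\subsection{Facts on hyperplane sections}

The next lemma is of the same kind as the results of S.\,Bloch and H.\,Esnault
\cite{BE}. We need it for all coefficients at once, and give a topological proof.

\begin{lemma}\label{lemma-section}
Let $A$ be a smooth complex projective fourfold, and let $L,M$ be divisors on
$A$ such that $M$ and $L-5M$ are very ample. For very general $Y\in|L|$ and all
$r\ge1$, the group $N^1H^3(Y,\Z/r)$ lies in the image of $H^3(A,\Z/r)$.
\end{lemma}
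\begin{proof}
{\it A degenerate member.} Choose a point $o\in A$, a section $s'$ of $L-5M$,
and sections $s,s_1,\ldots,s_4$ of $M$ such that $ss'(o)\ne0$ and the functions
$x_j=s_j/s$ are local coordinates centred at $o$. Multiplying the $s_j$ by a
large constant, we may assume that they identify a neighbourhood of $o$, on
which $ss'\ne0$, with the polydisc $|x_j|<3$. Let $\Omega$ be the polydisc
$|x_j|<2$, and put
$$
\sigma_0=s's_1s_2s_3s_4(s-s_1-s_2-s_3-s_4).
$$

{\it A local system.} All these data are defined over a countable algebraically
closed field $k_0\subset\C$. Let $U\subset|L|$ be the locus of smooth members.
The group $N^1H^3(-,\Z/r)$ of the geometric generic member over $k_0$ is Galois
invariant, so it defines a local subsystem $\Nc_u\subset H^3(Y_u,\Z/r)$ on $U$.
By specialization, $N^1$ does not change under extensions of algebraically
closed fields. Hence $\Nc_u=N^1H^3(Y_u,\Z/r)$ whenever $u$ is generic over
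$k_0$. It suffices to show for one $u\in U$ that $\Nc_u$ comes from $A$.

{\it A torus and a sphere.} Let $\sigma_\infty$ be a section of $L$ that is
generic over $k_0$ and close to $s's^5$. Consider the pencil
$Y_t=\{\sigma_0=t\sigma_\infty\}$. In $\Omega$ it is given by
$$
x_1x_2x_3x_4(1-x_1-x_2-x_3-x_4)=t\,g(x),
$$
where $g$ is uniformly close to $1$. The functions $y_j=x_j$, $j\le3$, and
$y_4=x_4(1-\sum x_j)/g$ are coordinates on a neighbourhood of $o$ that does not
depend on $g$. There $Y_t$ has the equation $y_1y_2y_3y_4=t$. For a small $t_0$
independent of $g$ and for $0<t\le t_0$, we get a real three-dimensional torus
$$
T_t=Y_t\cap\{|y_1|=\cdots=|y_4|=t^{1/4}\}.
$$
Suppose for a moment that $g=1$. The real points of $Y_{t_0}$ in the simplex
$x_j>0$, $\sum x_j<1$ form a three-dimensional sphere, because
$\sum\log x_j+\log(1-\sum x_j)$ is strictly concave. This sphere meets
$T_{t_0}$ only at the point where all $y_j$ equal $t_0^{1/4}$. The intersection
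is transversal in $Y_{t_0}$: in the coordinates $y_1,y_2,y_3$ the tangent spaces
are $\R^3$ and $i\R^3$. Both manifolds are compact and lie in the smooth part of
the level set, so this picture persists for $g$ close to $1$.

Fix such a $\sigma_\infty$. Only finitely many $Y_t$ are singular. Multiplying
$\sigma_\infty$ by a constant close to $1$, we may assume that $Y_t$ is smooth
for $0<t\le t_0$. The sphere lies in $\Omega$, so it is homologous to zero in
$A$. By parallel transport, for every $0<t\le t_0$ there is a class
$$
v_t\in V_t=\ker\big(H_3(Y_t,\Z)\to H_3(A,\Z)\big)\quad\mbox{with}\quad
v_t\cdot[T_t]=\pm1.
$$

{\it For small $t$, the group $\Nc_t$ annihilates $[T_t]$.} The generic point of
the pencil is generic over $k_0$, so the finitely many classes in the
corresponding stalk of $\Nc$ vanish outside a surface. Spread this surface out
over a finite cover of an open part of the pencil, and take the closure of its
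image in $A$. We get a proper closed subset $\Delta\subset A$ such that, for all
but finitely many $t$, the classes in $\Nc_t$ vanish on $Y_t\setminus\Delta$.
Let $G(y)$ be a non-zero convergent power series vanishing on $\Delta$. Choose
positive numbers $a_1,\ldots,a_4$ with sum $1$ that are linearly independent
over $\Q$. On the set $\{|y_j|=t^{a_j}\}$, one monomial of $G$ dominates the sum
of all the others as $t\to0$. Thus for small $t$ the torus
$Y_t\cap\{|y_j|=t^{a_j}\}$ misses $\Delta$. It is homologous to $T_t$ in $Y_t$,
which proves the claim.

{\it Monodromy.} Fix such a small $t$. The vanishing cycles of a Lefschetz
pencil through $Y_t$ generate $V_t$ and are conjugate up to sign under
$\pi_1(U)$, see \cite{Lam}. Let $y\in\Nc_t$, let $\delta$ be a vanishing cycle,
and put $e=y(\delta)\in\Z/r$. The Picard--Lefschetz formula gives
$e\cdot PD(\delta)\in\Nc_t$, where $PD$ denotes Poincar\'e duality. Hence
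$e\cdot PD(V_t)\subset\Nc_t$. Evaluating $e\cdot PD(v_t)$ on $[T_t]$, we get
$e=0$. So $y$ vanishes on $V_t$. Since $H_3(A,Y_t;\Z)=0$, we have
$H^4(A,Y_t;\Z/r)=\Hom(H_4(A,Y_t;\Z),\Z/r)$, and the image of $y$ in this group
is zero. Therefore $y$ extends to $A$.
\end{proof}

\section{Auxiliary varieties}\label{section-aux}

Throughout this section $k=\C$, and an integer $n\ge2$ is fixed.

\subsection{Threefold construction}

\begin{lemma}\label{lemma-threefold}
There are a smooth projective threefold $Y$, a class $b\in H^2(Y,\Z/n)$ pulled
back from a smooth projective surface, and a one-cycle $c$ on $Y$ such that:
\begin{itemize}
\item[(i)] the class $[c]\in H_2(Y,\Z)$ is torsion and $b(c)=1$;
\item[(ii)] $b(\gamma)=0$ for every torsion element $\gamma\in CH^2(Y)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $R$ be a smooth projective surface with $\pi_1(R)=\Z/n$, see \cite{Ser}.
Let $\tau$ be a divisor whose class generates the torsion subgroup
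$\Z/n\subset H^2(R,\Z)$. Its reduction modulo $n$ has order $n$, so there is
$b\in H^2(R,\Z/n)$ with $\int b\cup\tau=1$. Choose a divisor $H$ on $R$ such
that $H$ and $H+\tau$ are very ample. Let $h$ be the class of a line in $\P^2$,
let $m\ge6$ be a multiple of $n$, and put
$$
A=R\times\P^2,\qquad M=H+h,\qquad L=mM+\tau.
$$
Then $L-5M$ is very ample. Let $i:Y\hookrightarrow A$ be a very general member
of $|L|$. We keep the letter $b$ for its pull-backs, and put
$c=i^*(H^2-Hh+h^2)$.

The group $H^4(R,\Z)$ has no torsion, so $\tau H=\tau^2=0$ in cohomology. Hence
$$
i_*[c]=m(H^3+h^3)+\tau(H^2-Hh+h^2)=\tau h^2.
$$
As $H_2(Y,\Z)=H_2(A,\Z)$ by the Lefschetz theorem, this proves (i).

Suppose that $r\gamma=0$. Then $\gamma=\beta z$ with $z\in H^3_M(Y,\Z/r(2))$.
By \eqref{eq-MS} and Lemma~\ref{lemma-section}, $\cl(z)=i^*v$ for some
$v\in H^3(A,\Z/r)$. Apply the Bockstein map of the sequence
$0\to\Z/n\to\Z/nr\to\Z/r\to0$. It shows that, modulo $n$, the class of $\gamma$
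is the restriction of a torsion element of $H^4(A,\Z)$, that is, of a multiple
of $\tau h$. Since $L\cdot\tau h\equiv\tau^2h=0$ modulo $n$, we get
$b(\gamma)=0$.
\end{proof}

\subsection{Tate curve construction}

\begin{lemma}\label{lemma-Tate}
For $Y$ and $b$ as above, there are an elliptic curve $E$ and a class
$a\in H^1(E,\Z/n)$ of order $n$ such that
$$
\textstyle\int_{Y\times E}\cl(\xi)\cup(b\times a)=0\quad\mbox{for all }
\xi\in CH^3(Y\times E,1).
$$
\end{lemma}
\begin{proof}
Let $Y_0$ be a model of $Y$ over a countable algebraically closed field
$k_0\subset\C$. Identify $\C$, as a field over $k_0$, with an algebraic closure
of $k_0((s))$. Let $E$ be the Tate curve with parameter $s$, so that
$E(\C)=\C^*/s^{\Z}$ as a Galois module. Let $a\in H^1(E,\Z/n)=E[n]$ be the image
of $\zeta$.

A given class $\xi$ is defined over some $K=k_0((\varpi))$ with $\varpi^m=s$.
Consider the divisor $D=[\varpi]-[1]$ on $E_K$; its class is killed by $m$. The
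field $K$ has cohomological dimension one. Hence $a$ lifts to $H^1(E_K,\Z/n)$,
and $H^1(K,E[n])$ is the subgroup of $H^2(E_K,\Z/n)$ formed by the classes of
degree zero. In this subgroup, $\cl(D)$ is up to sign the Kummer class of the
point $\varpi\in E(K)$. By the uniformization, the latter is the image of the
Kummer class $(\varpi)\in H^1(K,\mu_n)$ under $\mu_n\to E[n]$. Thus
$$
\cl(D)=\pm(\varpi)\cup a.
$$

Let $\pr$ be the projection to $Y_K=Y_0\otimes K$. The element
$\xi'=\pr_*(\xi\cdot D)\in CH^3(Y_K,1)$ is killed by $m$, and so is its residue
$\gamma=\partial\xi'\in CH^2(Y_0)$. On the other hand,
$$
\cl(\xi')=\pm(\varpi)\cup y,\qquad y=\pr_*(\cl(\xi)\cup a)\in H^4(Y_K,\Z/n).
$$
Write $y=y_0+(\varpi)\cup y_1$ with $y_0,y_1\in H^*(Y_0,\Z/n)$; then $y_0$ is
the image of $y$ over $\C$. Since $(\varpi)\cup(\varpi)=0$, taking residues
gives $\cl(\gamma)=\pm y_0$. The integral in the statement therefore equals
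$\pm b(\gamma)$, which is zero by Lemma~\ref{lemma-threefold}(ii).
\end{proof}

Put $X_0=Y\times E$ and $w_0=b\times a\in H^3(X_0,\Z/n)$. Choose
$\lambda\in H_1(E,\Z)$ with $a(\lambda)=1$. Then $u_0=[c]\times\lambda$ is a
torsion element of $H_3(X_0,\Z)$ with $w_0(u_0)=1$.

\subsection{Reduced norm construction}

It remains to make the class $w_0$ motivic without losing $u_0$. We say that an
element of $H_3(X,\Z)$ is a {\it surface class} if it lies in the image of
$H_3(S,\Z)$ for a morphism $S\to X$, where $S$ is a smooth projective surface,
possibly disconnected. Surface classes form a subgroup.

\begin{lemma}\label{lemma-norm}
There are a smooth projective variety $X_1$, a morphism $\rho:X_1\to X_0$, and
a torsion surface class $u_1\in H_3(X_1,\Z)$ such that $\rho_*u_1=u_0$ and
$\rho^*w_0\in N^1H^3(X_1,\Z/n)$.
\end{lemma}
\begin{proof}
{\it The variety.} As $b$ comes from a smooth surface, its Brauer class is
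represented by an Azumaya algebra $\Ac$, see \cite{Gro}. We may assume that the
degree $N$ of $\Ac$ is divisible by $n$. Lift $a$ along the power map
$\mu_N\to\mu_n$ to a line bundle $\Lambda$ on $E$ with an isomorphism
$\Lambda^{\otimes N}\cong\OO_E$. The reduced norm maps the vector bundle
$\Ac\boxtimes\Lambda$ to $\Lambda^{\otimes N}\cong\OO_{X_0}$. Let $V\to X_0$ be
the locus $\Nrd=1$. This is an \'etale locally trivial bundle with fibre
$\SL_N$. Its structure group ${\rm PGL}_N\times\mu_N$ acts by conjugation and
scalar multiplication, hence through the two-sided action of
$\SL_N\times\SL_N$.

Let $F$ be a smooth projective $(\SL_N\times\SL_N)$-equivariant compactification
of $\SL_N$, for example an equivariant resolution of its closure in $\P^{N^2}$.
The variety $F$ is spherical, so a maximal torus has finitely many fixed points
on it, and $F$ is cellular by the Bia\l ynicki-Birula theorem. In particular,
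$F$ has no odd cohomology and $H_2(F,\Z)$ is generated by curves. The boundary
divisors $D_1,\ldots,D_e$ are invariant. They form a basis of
$\Pic(F)=H^2(F,\Z)$, because $\SL_N$ has trivial Picard group and only constant
units. Let $\rho:X_1\to X_0$ be the associated bundle with fibre $F$. It is
projective, since some combination of the $D_j$ is ample. We write $D_j$ also
for the corresponding divisors on $X_1$.

{\it The class $\rho^*w_0$.} At the generic point of $E$, the class $a$ is up to
sign the Kummer class of the function $f$ obtained as the $N$-th power of a
rational section of $\Lambda$. By the definition of $V$, this function is a
reduced norm of $\Ac$ over $\C(X_1)$. So it is a norm from a finite extension
that splits $\Ac$, see \cite[Section 2.6]{GS}. The projection formula gives
$b\cup(f)=0$ in $H^3(\C(X_1),\Z/n)$.

{\it The class $u_1$.} By the Leray spectral sequence, $H^3(X_1,\Q)$ is spanned
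by $\rho^*H^3(X_0,\Q)$ and the subspaces $D_j\cup\rho^*H^1(X_0,\Q)$. Therefore
it is enough to find a surface class $u_1$ with
\begin{equation}\label{eq-conditions}
\rho_*u_1=u_0,\qquad \rho_*(D_j\cap u_1)=0\in H_1(X_0,\Z)\quad\mbox{for all }j;
\end{equation}
such a class is automatically torsion.

Let $C$ be the normalization of a component of $c$. By Tsen's theorem, $\Ac$
splits over $\C(C)$, so $V$ has a point over $\C(C\times E)$. Hence the map
$C\times E\to X_0$ lifts to $X_1$ after blowing up points, which does not change
$H_3$. This gives a surface class satisfying the first condition in
\eqref{eq-conditions}.

To correct it, choose a smooth curve $\Gamma\subset X_0$ such that
$H_1(\Gamma,\Z)\to H_1(X_0,\Z)$ is surjective. Over $\C(\Gamma)$ the algebra
splits and $V$ has a point. These choices identify $V$ with $\SL_N$ over
$\C(\Gamma)$. In an \'etale trivialization this identification is a two-sided
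translation, so it extends to $F$ and respects each $D_j$. Thus a morphism
$C'\to F$ from a smooth projective curve gives a rational map
$\Gamma\times C'\dashrightarrow X_1$. Resolve it by a surface $S$. For
$\mu\in H_1(\Gamma,\Z)$, pull $\mu$ back to $H_3(S,\Z)$ by Poincar\'e duality,
and let $u$ be its image in $H_3(X_1,\Z)$. Then $\rho_*u=0$, as
$H_3(\Gamma,\Z)=0$, and the projection formula gives
$$
\rho_*(D_j\cap u)=(D_j\cdot C')\,\mu .
$$
The classes of curves generate the lattice dual to the one spanned by the
$D_j$. So by adding classes of this form we achieve the remaining conditions in
\eqref{eq-conditions}.
\end{proof}

\begin{prop}\label{prop-fourfold}
There are a smooth projective fourfold $X$, a smooth closed surface
$\iota:S\hookrightarrow X$, possibly disconnected, and classes
$\alpha\in H^1(S,\Z)$, $w\in H^3_M(X,\Z/n(2))$ such that:
\begin{itemize}
\item[(i)] $\iota_*\alpha\in H^5(X,\Z)$ is torsion and
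$\int\iota_*\alpha\cup\cl(w)=\pm1$;
\item[(ii)] $\int\cl(\xi)\cup\cl(w)=0$ for all $\xi\in CH^3(X,1)$.
\end{itemize}
\end{prop}
\begin{proof}
Suppose that $u_1$ comes from a surface $S_1\to X_1$. Embed $S_1$ in a
projective space $\P^r$ containing a line $\ell$ disjoint from $S_1$. Then $S_1$
is embedded in $X_2=X_1\times\P^r$, and
$$
H_3(X_2,\Z)=H_3(X_1,\Z)\oplus\big(H_1(X_1,\Z)\times[\ell]\big).
$$
Choose a smooth curve $\Gamma_1\subset X_1$ whose first homology generates
$H_1(X_1,\Z)$, and put $S=S_1\sqcup(\Gamma_1\times\ell)\subset X_2$. The torsion
class $(u_1,0)$ is the image of an element of $H_3(S,\Z)$; let $\alpha$ be its
Poincar\'e dual.

If a smooth projective variety of dimension at least $5$ contains $S$, then a
general hypersurface section of large degree through $S$ is smooth \cite{AK}.
Repeating this, we get a smooth complete intersection fourfold $X$ with
$S\subset X\subset X_2$. The Lefschetz theorem gives $H_3(X,\Z)=H_3(X_2,\Z)$, so
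$\iota_*\alpha$ is torsion. By \eqref{eq-MS}, $\rho^*w_0$ is the class of an
element of $H^3_M(X_1,\Z/n(2))$; let $w$ be its pull-back to $X$. Then
$\cl(w)=g^*w_0$ for the natural map $g:X\to X_0$. Now (i) follows from
$w_0(u_0)=1$, and (ii) follows from Lemma~\ref{lemma-Tate} applied to
$g_*\xi\in CH^3(X_0,1)$.
\end{proof}

\section{The biextension on its whole domain}\label{section-main}

\subsection{Picard categories construction}

Let $X$ be a complex smooth projective variety, and let $B^p\subset H^{2p}(X,\Z)$
be the image of $CH^p(X)'$, so that $B^p=CH^p(X)'/CH^p(X)_{\hom}$. We use the
notation of Section~\ref{subsection-Deligne}, and the language of Picard
categories and distributive functors from \cite[Section 2.5]{Gor}. Everything
said for $p$ applies to $q$ as well.

\begin{defin}
The objects of the Picard category $\Jb^p$ are the cocycles $a\in C(p)^{2p}$
whose singular class $\bar a$ lies in $B^p$. A morphism $a\to a'$ is a cochain
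$e$ with $de=a'-a$, taken modulo cocycles whose class annihilates $B^q$ under
the pairing \eqref{eq-flat}. Composition and the monoidal structure are given by
addition.
\end{defin}

For objects $a$ of $\Jb^p$ and $b$ of $\Jb^q$, put
$$
\Pb(a,b)=\{v\in C(d+1)^{2d+1}\mid dv=a\cdot b\}/\mbox{coboundaries}.
$$
This set is non-empty and is a torsor under $H_D^{2d+1}(X,\Z(d+1))=\C^*$.

\begin{theor}\label{theor-comparison}
\hspace{0cm}
\begin{itemize}
\item[(i)] There are an exact sequence
$0\to J^{2p-1}(X)\to\pi_0(\Jb^p)\to B^p\to0$ and an isomorphism
$\pi_1(\Jb^p)\cong\Hom(B^q,\C^*)$.
\item[(ii)] $\Pb$ is a distributive functor from $\Jb^p\times\Jb^q$ to
$\C^*$-torsors. An automorphism $\chi\in\Hom(B^q,\C^*)$ of $a$ acts on
$\Pb(a,b)$ by $\chi(\bar b)$. On objects with $\bar a=\bar b=0$, the functor
$\Pb$ descends to the Poincar\'e biextension of $(J^{2p-1}(X),J^{2q-1}(X))$.
\item[(iii)] The Deligne cycle class lifts to a symmetric monoidal functor
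$\mathbf{AJ}:CH^p(X)'\to\Jb^p$, and there is a canonical isomorphism
$P\cong\mathbf{AJ}^*\Pb$ of biextensions of $(CH^p(X)',CH^q(X)')$ by $\C^*$.
\end{itemize}
\end{theor}
\begin{proof}
(i) The group $\pi_0(\Jb^p)$ is the preimage of $B^p$ in $H_D^{2p}(X,\Z(p))$.
The group $\pi_1(\Jb^p)$ embeds in $\Hom(B^q,\C^*)$ by definition. The embedding
is onto, because $H^{2p-2}(X,\C^*)=\Hom(H^{2q}(X,\Z),\C^*)$ and $\C^*$ is
divisible.

(ii) Let morphisms $e:a\to a'$ and $e':b\to b'$ act by $v\mapsto v+e\cdot b$ and
$v\mapsto v+a\cdot e'$. This is well defined, and automorphisms act as stated,
by \eqref{eq-flat}. The two actions commute, since
$$
(e\cdot b+a'\cdot e')-(a\cdot e'+e\cdot b')=de\cdot e'-e\cdot de'=d(e\cdot e').
$$
Addition of cochains gives the distributive structure. If $\bar a=\bar b=0$, all
automorphisms act trivially, and we obtain the biextension of the intermediate
Jacobians attached to the product of Deligne complexes. It is identified with
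the Poincar\'e biextension in the first proof of \cite[Proposition 4.3]{Gor}.

(iii) Replace the discrete category $CH^p(X)'$ by the following equivalent one:
its objects are the cycles with class in $CH^p(X)'$, and there is exactly one
morphism between any two rationally equivalent cycles. Send $Z$ to $\kappa(Z)$,
and the morphism $Z\to Z+\div f$ to $\kappa(f)$. By Lemma~\ref{lemma-chains},
another choice of $f$ changes $\kappa(f)$ by the regulator of an element of
$CH^p(X,1)$. This regulator annihilates $B^q$, by the definition of $CH^q(X)'$.
So $\mathbf{AJ}$ is well defined, and it is clearly additive.

By \cite[Section 4.1]{Gor}, $P$ is the set of triples $(x,Z,W)$ with
$x\in\C^*$ and $|Z|\cap|W|=\emptyset$, modulo the relations
$$
(x,Z,W)\sim(x\,f(W),Z+\div f,W),\qquad (x,Z,W)\sim(x\,g(Z),Z,W+\div g).
$$
Here $f(W)$ is the push-forward to the point of the product of
$f\in CH^p(X\setminus|\div f|,1)$ with the class of $W$ supported on $|W|$, and
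similarly for $g(Z)$. For a disjoint pair we have $\kappa(Z)\cdot\kappa(W)=0$,
so the zero cochain is a point $[0]$ of $\Pb(\kappa(Z),\kappa(W))$. These points
are additive in each variable. The morphism $\kappa(f)$ sends $[0]$ to the class
of the cocycle $\kappa(f)\cdot\kappa(W)$. By Lemma~\ref{lemma-chains} and the
multiplicativity of the regulator, this class is $f(W)\cdot[0]$. The same holds
in the second variable. Hence $(x,Z,W)\mapsto x\cdot[0]$ respects the relations
and defines the required isomorphism.
\end{proof}

\begin{rmk}
Cycles in $CH^p(X)'$ are numerically trivial \cite[Remark 4.1]{Gor}. So $B^p$ is
finite whenever homological and numerical equivalence agree with rational
coefficients in codimension $p$. By \cite{Lie}, this holds for $p\le2$, and for
all $p$ if $d\le4$.
\end{rmk}

\subsection{A converse to Bloch's lemma}

\begin{prop}\label{prop-converse}
Let $k$ be any algebraically closed field, and let $q\in\{1,d-1,d\}$. Then
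$CH^q(X)'=CH^q(X)_{\hom}$.
\end{prop}
\begin{proof}
We have $p\in\{d,2,1\}$. For $n$ invertible in $k$, the map
$$
\cl:H_M^{2p-2}(X,\Z/n(p))\to H^{2p-2}(X,\Z/n)
$$
is surjective. Indeed, for $p\le2$ it is bijective. For $p=d\ge3$, take a smooth
complete intersection surface $S\subset X$. By the weak Lefschetz theorem, the
Gysin map $H^2(S,\Z/n)\to H^{2d-2}(X,\Z/n)$ is surjective, and its source is
$H^2_M(S,\Z/n(2))$.

Now let $W\in CH^q(X)'$. By Lemma~\ref{lemma-formulas}(i) and Poincar\'e
duality, the class of $W$ modulo $n$ is zero. As this holds for all $n$
invertible in $k$, the cycle $W$ is homologically trivial. The opposite
inclusion is Bloch's lemma.
\end{proof}

\subsection{The Weil pairing and the Abel--Jacobi kernel}

\begin{theor}\label{theor-example}
Let $p\ge3$, $q\ge2$, and $n\ge2$. There are a complex smooth projective variety
$X$ of dimension $d=p+q-1$ and $n$-torsion classes $Z\in CH^p(X)$,
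$W\in CH^q(X)'$ such that:
\begin{itemize}
\item[(i)] $Z$ is algebraically trivial and $AJ(Z)=0$;
\item[(ii)] $\phi_n(Z,W)$ is a primitive $n$-th root of unity;
\item[(iii)] the class of $W$ in $H^{2q}(X,\Z)$ has order exactly $n$.
\end{itemize}
\end{theor}
\begin{proof}
First let $p=3$ and $q=2$. Take $X,S,\alpha,w$ from
Proposition~\ref{prop-fourfold}. Let $\bar\alpha$ be the image of $\alpha$ in
$H^1(S,\Z/n)=H^1_M(S,\Z/n(1))$, and put
$$
z=\iota_*\bar\alpha\in H^5_M(X,\Z/n(3)),\qquad Z=\beta z,\qquad W=\beta w.
$$
By Lemma~\ref{lemma-formulas}(ii) and Proposition~\ref{prop-fourfold}(ii), we
have $W\in CH^2(X)'$. The divisor class $\beta\bar\alpha$ is the point
$\pm\alpha/n$ of $\Pic^0(S)=H^1(S,\R)/H^1(S,\Z)$. Hence
$Z=\iota_*\beta\bar\alpha$ is algebraically trivial, and $AJ(Z)$ is the image of
$\pm\iota_*\alpha/n\in H^5(X,\R)$. This is zero, as $\iota_*\alpha$ is torsion.
Lemma~\ref{lemma-formulas}(iii) and Proposition~\ref{prop-fourfold}(i) give
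$\phi_n(Z,W)=\zeta^{\pm1}$.

In general, replace $X$, $z$, $w$ by $X\times\P^{d-4}$, $z\times h^{p-3}$,
$w\times h^{q-2}$, where $h$ is the hyperplane class. The projection formula
$(\xi,W\times h^{q-2})=(\pr_*(\xi\cdot h^{q-2}),W)$ shows that the new $W$
annihilates $CH^p(X\times\P^{d-4},1)$. Property (i) is preserved. So is (ii), by
Lemma~\ref{lemma-formulas}(iii), because $(p-3)+(q-2)=d-4$.

Finally, suppose that $eW$ is homologically trivial. Then $\phi_n(Z,eW)$ equals
the Weil pairing of $AJ(Z)=0$ and $AJ(eW)$ by \cite[Corollary 4.36]{Gor}, so it
is trivial. By (ii), $n$ divides $e$, which proves (iii).
\end{proof}

\begin{corol}\label{corol-range}
Fix $p,q\ge1$, and let $X$ range over the complex smooth projective varieties of
dimension $d=p+q-1$.
\begin{itemize}
\item[(i)] The equality $CH^q(X)'=CH^q(X)_{\hom}$ holds for all $X$ if and only
if $q\in\{1,d-1,d\}$.
\item[(ii)] The biextension $P$ is, for all $X$, the pull-back of some
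biextension of the images of $CH^p(X)'$ and $CH^q(X)'$ in integral Deligne
cohomology if and only if $d\le3$ or $p\in\{1,d\}$.
\end{itemize}
\end{corol}
\begin{proof}
Part (i) follows from Proposition~\ref{prop-converse} and
Theorem~\ref{theor-example}(iii). If $d\le3$ or $p\in\{1,d\}$, then
$B^p=B^q=0$, and $P$ is the pull-back of the Poincar\'e biextension. Otherwise,
after interchanging $p$ and $q$ if necessary, we have $p\ge3$ and $q\ge2$. The
cycle $Z$ of Theorem~\ref{theor-example} has zero Deligne class, so its Weil
pairings would be trivial for any pulled-back biextension. This contradicts
Theorem~\ref{theor-example}(ii).
\end{proof}

If one wants only $B^2\ne0$, there is a simpler example, defined over
$\overline\Q$.

\begin{examp}
Let $l$ be a prime. Perform Serre's construction \cite{Ser} for the group
$G=\Z/l$ and a large multiple of its regular representation over a valuation
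ring of $\overline\Q$ above $l$. It gives a smooth projective scheme
$\mathcal X$ of relative dimension $4$ with an \'etale $G$-cover by a complete
intersection. Let $X=\mathcal X_\C$, let $u\in H^1_M(X,\Z/l(1))$ be the class of
the cover, and put $w=u\cdot\beta u$. The cycle $W=\beta w=(\beta u)^2$ is not
homologically trivial, since $H^4(BG,\Z)$ embeds in $H^4(X,\Z)$, see \cite{AH}.

On the other hand, $\cl(w)$ comes from $H^3(BG,\Z/l)$, hence from
$H^3(\mathcal X,\Z/l)$. Extend the valuation to $\C$. The closure of any surface
in $X$ has a special fibre that is proper, of dimension at most $2$, and of
characteristic $l$. By proper base change and the Artin--Schreier sequence,
$H^3(-,\Z/l)$ of this closure is zero. So $\cl(w)$ vanishes on every surface in
$X$. Elements of $CH^3(X,1)$ are supported on surfaces, and
Lemma~\ref{lemma-formulas}(ii) gives $W\in CH^2(X)'$.
\end{examp}

\subsection{Remarks on numerically trivial cycles}

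By Proposition~\ref{prop-converse}, a divisor with non-zero torsion cohomology
class does not lie in $CH^1(X)'$. So the reservation about torsion in
\cite[Question 2.4]{Gor} is necessary. Moreover, a positive answer with the order
of $(\xi,W)$ bounded independently of $\xi$ would imply that homological and
numerical equivalence agree rationally for one-cycles in every characteristic.
Without such a bound, there is the following partial answer.

\begin{prop}
Suppose that $X$ is defined over an algebraically closed subfield $k_0\subset k$
and that $W\in CH^q(X)$ is numerically trivial. Then $(\xi,W)\in k_0^*$ for all
$\xi\in CH^p(X,1)$. In particular, $(\xi,W)$ is a root of unity if
$k_0=\overline{\mathbb F}_l$.
\end{prop}
\begin{proof}
Spreading out and specializing, we see that $W$ is algebraically equivalent to a
cycle defined over $k_0$. Algebraically trivial cycles lie in $CH^q(X)'$, so we
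may assume that $W$ is defined over $k_0$. The class $\xi$ is defined over a
finitely generated extension $K$ of $k_0$, and $f=(\xi,W)\in K^*$. For every
divisorial valuation $v$ of $K/k_0$, compatibility of residues with products
and push-forwards gives $v(f)=\pm\deg(\partial_v\xi\cdot W)$. This is zero, since
$W$ remains numerically trivial over every extension of $k_0$. Hence
$f\in k_0^*$.
\end{proof}

\end{document}
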